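\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ft}{\mathbb{Z}/2}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FFF}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\kos}{/\!\!/}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Monoidal functors of complexes on algebraic stacks]{The space of monoidal functors of complexes\\ on an algebraic stack}
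\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\XX$ be a quasi-compact algebraic stack with quasi-affine diagonal. We compute the space of all colimit-preserving symmetric monoidal functors from quasi-coherent complexes on $\XX$ to those on a connected scheme $S$, with no condition on $t$-structures. If $S$ has a point of characteristic other than $2$, it is the space of morphisms $S\times[\Spec\ZZ[u]/\Gm]\to\XX$, where $u$ has homological degree $2$. If $S$ is reduced of characteristic $2$, the same holds with $u$ in degree $1$. For the remaining schemes both formulas can fail.
\end{abstract}

\maketitle

\section{Introduction}

Let $\DD(\XX)$ be the stable $\infty$-category of quasi-coherent complexes on an algebraic stack $\XX$. By a \emph{tensor functor} we mean a colimit-preserving symmetric monoidal functor. A morphism from a scheme $S$ to $\XX$ gives a tensor functor by pullback, so there is a map
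\begin{equation}\label{classical}
\Hom(S,\XX)\longrightarrow\Map^\otimes(\DD(\XX),\DD(S)).
\end{equation}
Fukuyama and Iwanari \cite[Theorem 5.10]{FI} proved that, over a field, this map is an equivalence for noetherian schemes with a very ample line bundle and for certain tame Deligne--Mumford quotient stacks. Bhatt \cite[Theorem 1.5]{Bha} extended this to quasi-compact quasi-separated algebraic spaces. Bhatt and Halpern-Leistner \cite[Corollary 3.14]{BHL} treated quasi-compact separated tame Deligne--Mumford stacks.

For Artin stacks, (\ref{classical}) is not surjective. The standard example is \emph{shearing}, which sends a graded module $\bigoplus V_w$, viewed as a sheaf on $B\Gm$, to the complex $\bigoplus V_w[-2w]$ (cf.\ \cite[Appendix A]{AG}). Accordingly, the theorems of Lurie \cite{DAG8} and of Bhatt and Halpern-Leistner \cite{BHL} for Artin stacks concern functors which preserve connective objects. The strongest result of this kind is due to Stefanich \cite{Ste}: if $\XX$ is quasi-compact with quasi-affine diagonal, such functors are exactly the pullbacks. See \cite{HR} for abelian categories and \cite{MS} for animated rings. These theorems identify some of the components of the target of (\ref{classical}).

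Our goal is to compute the whole target. Let $\ZZ[u]$ be the polynomial ring on a variable of homological degree $2$ and weight $1$, and put $\TT_2=[\Spec\ZZ[u]/\Gm]$. This is a spectral thickening of $B\Gm$. A morphism $S\times\TT_2\to\XX$ gives a tensor functor $\DD(\XX)\to\DD(S)$: pull back, invert $u$, and take weight zero. We prove (Theorem~\ref{main}) that
\begin{equation}\label{formula}
\Map(S\times\TT_2,\XX)\ \xrightarrow{\ \sim\ }\ \Map^\otimes(\DD(\XX),\DD(S))
\end{equation}
for every quasi-compact algebraic stack $\XX$ with quasi-affine diagonal, provided that every nonempty open and closed subscheme of $S$ has a point of characteristic $\neq2$. There is no base field, and no noetherian, tameness or compact generation hypothesis. When the stabilizers contain no $\Gm$, the left side is $\Hom(S,\XX)$, and we recover the theorem of Fukuyama and Iwanari (Corollary~\ref{nogm}). In general it is not truncated, so $\TT_2$ cannot be replaced by $B\Gm$.

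In characteristic $2$ one can also shear by odd amounts, and (\ref{formula}) is false. We prove that for reduced $S$ it becomes true when $u$ is given degree $1$. Thus the computation is complete for all reduced schemes, and for all connected schemes with a point of characteristic $\ne2$. For non-reduced schemes all of whose points have characteristic $2$, we describe a tensor functor only modulo a locally nilpotent ideal. Remark~\ref{sharp} shows that neither formula holds there in general.

Several ideas come from earlier work. Applying a tensor functor to the algebra of an atlas is the method of Deligne \cite{Del} and Lurie \cite{DAG8}. D\'evissage by completion and formal gluing was used for Tannaka duality by Hall and Rydh \cite{HR}. The stack $\TT_2$ encodes the double-speed Postnikov filtration, in the manner of the even filtration of Hahn, Raksit and Wilson \cite{HRW} and the even periodization of Gregoric \cite{Gre}. The difficulty in our setting is that the image of the algebra of an atlas is unbounded in both directions. A priori it need not be flat in any sense, or even nonzero.

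The paper is arranged as follows. Section~\ref{sec2} fixes notation and constructs (\ref{formula}). In Section~\ref{sec3} we show that a tensor functor does not kill an atlas. In Section~\ref{sec4} we study tensor functors with periodic coefficients over fields, over filtered colimits, and under gluing. In Section~\ref{sec5} we study nilpotent thickenings and prove the main theorem.

\section{Preliminaries and $\infty$-category of complexes}\label{sec2}

\subsection{Rings and modules}
We follow \cite{HTT}, \cite{HA}, \cite{SAG} and index homologically. A \emph{ring} is an ordinary commutative ring. Algebras over $E_\infty$-rings are $E_\infty$-algebras, and functors on complexes are derived.

Let $C$ be an $E_\infty$-ring, $M$ a $C$-module, and $c=(c_1,\dots,c_r)$ a sequence of homogeneous elements of $\pi_*C$. We write $M\kos c$ for the Koszul complex, that is, the iterated cone of the $c_i$. We use the following standard facts.
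\begin{itemize}
\item[(K1)] If $C\kos c=0$, then $M$ is the limit of the finite \v Cech diagram of the modules $M[1/\prod_{i\in T}c_i]$, $\emptyset\neq T\subset\{1,\dots,r\}$. In particular $M=0$ if all $M[1/c_i]$ vanish.
\item[(K2)] If $M$ is perfect and all $M[1/c_i]$ vanish, then the $c_i$ are nilpotent on $M$, and $M$ lies in the thick subcategory generated by $M\kos c$.
\item[(K3)] The $\infty$-category of perfect $C$-modules commutes with filtered colimits in $C$.
\end{itemize}

\subsection{Schemes and stacks}\label{stacks}
Throughout, $\XX$ is a quasi-compact algebraic (Artin) stack with quasi-affine diagonal. By \cite[Theorem A]{Ryd} there is an affine morphism $h:\XX\to\XX_0$ to an algebraic stack of finite presentation over $\ZZ$. Choose a smooth surjection $p_0:U_0\to\XX_0$ with $U_0$ affine, and let
\[
p:U=\Spec A\longrightarrow\XX
\]
be its base change. The scheme $W=U\times_\XX U$ is quasi-affine. Put $\Gamma=\mathbb{R}\Gamma(W,\OO)$, an $A$-algebra through the first projection. Fix $\gamma_1,\dots,\gamma_m\in\pi_0\Gamma$ whose non-vanishing loci are affine and cover $W$. Then $\Gamma\kos\gamma=0$, each $\Gamma_j=\Gamma[1/\gamma_j]$ is an ordinary smooth $A$-algebra, and $\prod\Gamma_j$ is faithfully flat over $A$.

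We regard $\XX$ as an fpqc sheaf on connective $E_\infty$-rings, namely the quotient of the flat groupoid $W\rightrightarrows U$ (cf.\ \cite[\S9.1]{SAG}). This changes neither $\DD(\XX)$ nor the values of $\XX$ on ordinary rings. The following theorem applies to it.

\begin{Theorem}[{\cite[Theorem 1.0.3]{Ste}}]\label{ste}
For a spectral geometric stack $Z$, pullback is an equivalence $\Map(Z,\XX)\simeq\Map^\otimes(\DD(\XX)_{\ge0},\DD(Z)_{\ge0})$.
\end{Theorem}

For an $E_\infty$-ring $\Lambda$ put $\FF_\XX(\Lambda)=\Map^\otimes(\DD(\XX),\Mod_\Lambda)$. Given $F\in\FF_\XX(\Lambda)$, we always write
\[
B=F(p_*\OO_U).
\]
Since $p$ is quasi-affine, $p_*$ commutes with base change and identifies $\Mod_A$ with $p_*\OO_U$-modules in $\DD(\XX)$ \cite[\S3.2]{DAG8}. By \cite[4.8.5.21]{HA}, the fiber of $\FF_U(\Lambda)\to\FF_\XX(\Lambda)$ over $F$ is therefore the space of $\Lambda$-algebra maps $B\to\Lambda$. Moreover $F$ induces a tensor functor $\Mod_A\to\Mod_B$, that is, a map $A\to B$, such that $B\otimes_\Lambda F(M)\simeq B\otimes_Ap^*M$. Taking $M=p_*\OO_U$ gives an equivalence of algebras over the first factor $B$:
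\begin{equation}\label{BB}
B\otimes_\Lambda B\simeq B\otimes_A\Gamma .
\end{equation}
The diagonal $U\to W$ is a regular closed immersion, so $A$ is a perfect $\Gamma$-module. Hence \emph{$B$ is a perfect $B\otimes_\Lambda B$-module}.

\subsection{The stacks $\TT_d$}\label{T}
Let $d\in\{1,2\}$. Whenever $d=1$, the rings $R$ and schemes $S$ are assumed to be over $\Ft$. Let $R[u]$ and $\Lambda_R=R[u^{\pm1}]$ be the commutative dg algebras with zero differential and $u$ in degree $d$, regarded as $E_\infty$-rings. Give $u$ weight $1$, and put
\[
\TT_{d,R}=[\Spec R[u]/\Gm].
\]
These stacks glue to a stack $S\times\TT_d$ for any scheme $S$. Complexes on $\TT_{d,R}$ are graded $R[u]$-modules $N=\bigoplus N_w$.

For any $E_\infty$-ring $\Lambda$, pullback followed by extension of scalars gives
\[
\Phi:\XX(\tau_{\ge0}\Lambda)\longrightarrow\FF_\XX(\Lambda).
\]
Let $\Lambda^\bullet$ be the \v Cech nerve of $R\to\Lambda_R$. Its $n$-th term is $\Lambda_{R'}$ for $R'=R[t_1^{\pm1},\dots,t_n^{\pm1}]$, the $t_i$ being ratios of consecutive copies of $u$. Thus $\Spec\tau_{\ge0}\Lambda^\bullet$ is the action groupoid which defines $\TT_{d,R}$. Since $R$ is a direct summand of $\Lambda_R$, we have $\Mod_R\simeq\Tot\Mod_{\Lambda^\bullet}$ \cite[Proposition 3.22]{Mat}. Totalizing $\Phi$ and gluing over affine opens, we obtain
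\[
\FFF_d:\Map(S\times\TT_d,\XX)\longrightarrow\Map^\otimes(\DD(\XX),\DD(S)).
\]
Concretely, for $S=\Spec R$ and $N=g^*M$,
\begin{equation}\label{concrete}
\FFF_d(g)(M)=N[u^{-1}]_0=\colim_w N_w[-dw].
\end{equation}
The restriction of $g:\TT_{d,R}\to\XX$ to the truncation $B\mathbb{G}_{m,R}$ amounts to a point $x\in\XX(R)$ and a homomorphism $\lambda:\mathbb{G}_{m,R}\to\Aut(x)$. We call $\lambda$ the \emph{cocharacter} of $g$.

\section{Nilpotence Lemmas}\label{sec3}

In this section $\Lambda$ is any $E_\infty$-ring, $F\in\FF_\XX(\Lambda)$, and $F_0=F\circ h^*$. The stack $\XX_0$ may have infinite cohomological dimension, but $F_0$ does not see this. The proof compares sums with products, the test for left completeness used in \cite{Nee}.

\begin{Lemma}\label{kill}
There is $n\ge1$ such that $F_0(\eta)=0$ for every map $\eta:\OO\to N$ with $N\in\DD(\XX_0)_{\ge n}$.
\end{Lemma}

\begin{proof}
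Otherwise choose, for each $n$, a map $\eta_n:\OO\to N_n$ with $N_n\in\DD(\XX_0)_{\ge n}$ and $F_0(\eta_n)\ne0$. The sum $\bigoplus N_n$ is also the product. Indeed, this holds after pullback to any affine scheme, because the connectivities tend to infinity. So the $\eta_n$ are the components of a map $\eta:\OO\to\bigoplus N_n$. But $F_0(\eta)\in\bigoplus\pi_0F_0(N_n)$ has only finitely many nonzero components.
\end{proof}

\begin{Lemma}\label{coh}
Every bounded object of $\DD(\XX_0)$ is a filtered colimit of bounded coherent complexes.
\end{Lemma}

\begin{proof}
This is well known. Consider ind-objects of bounded coherent complexes whose terms are uniformly bounded. They form a stable $\infty$-category, by \cite[5.3.5.15]{HTT}. The colimit functor is exact on it. It is also fully faithful, because maps out of a bounded coherent complex commute with uniformly bounded filtered colimits. Its image contains all quasi-coherent sheaves \cite[15.4]{LM}, hence all bounded objects.
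\end{proof}

\begin{Proposition}\label{nilp}
\textup{(i)} The functor $B\otimes_\Lambda-$ is conservative.

\textup{(ii)} There is $n$ such that, for every $\Lambda$-algebra $C$, every element $a$ of the kernel of $\pi_0C\to\pi_0(B\otimes_\Lambda C)$ satisfies $a^n=0$.
\end{Proposition}

\begin{proof}
Let $\xi:Q\to\OO$ be the fiber of $\OO\to p_{0*}\OO_{U_0}$. By base change, the cone of $F_0(\xi)$ is $B$. The map $\OO\to p_{0*}\OO_{U_0}$ acquires a retraction on $U_0$, so $p_0^*\xi=0$. The complex $Q$ is bounded. Write $Q=\colim G_\alpha$ as in Lemma~\ref{coh}.

Let $\xi_\alpha:G_\alpha\to\OO$ be the restriction of $\xi$, and let $\eta_\alpha:\OO\to G_\alpha^\vee=\mathbb{R}\mathcal{H}om(G_\alpha,\OO)$ be its adjoint. Formation of $G_\alpha^\vee$ commutes with $p_0^*$, so $\eta_\alpha$ is zero on the sheaf $\pi_0$. Hence $\eta_\alpha$ factors through $\tau_{\ge1}G_\alpha^\vee$, and $\eta_\alpha^{\otimes n}$ factors through an $n$-connective object. For $n$ as in Lemma~\ref{kill} we get $F_0(\eta_\alpha^{\otimes n})=0$. Since $\xi_\alpha$ is $\mathrm{id}\otimes\eta_\alpha$ followed by evaluation, $F_0(\xi_\alpha^{\otimes n})=0$. Passing to the colimit, we find that
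\[
F_0(\xi)^{\otimes n}\otimes\mathrm{id}_N\ \text{ is zero on homotopy groups for every $\Lambda$-module $N$.}
\]
If $B\otimes_\Lambda N=0$, this map is also an equivalence, so $N=0$. This proves (i). In (ii), $a$ lifts to $\pi_0(F_0(Q)\otimes_\Lambda C)$. So $a^n$ lifts to $\pi_0(F_0(Q)^{\otimes n}\otimes_\Lambda C)$, and hence vanishes.
\end{proof}

\section{Symmetric monoidal functors and periodic rings}\label{sec4}

Fix $d\in\{1,2\}$. In this section $F\in\FF_\XX(\Lambda_R)$, and $F_{R'}$ is its base change to an $R$-algebra $R'$. Let $\Fib(F)$ be the fiber of $\Phi$ over $F$. We call $F$ \emph{geometric} if $\Fib(F)$ is nonempty. This property is stable under base change.

If $F=\Phi(g)$, put $Y=\Spec R[u]\times_\XX U$. This is a quasi-affine spectral scheme, flat over $R[u]$, whose truncation $Y_0$ is smooth and surjective over $\Spec R$. By base change,
\begin{equation}\label{BY}
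B=\mathbb{R}\Gamma(Y,\OO)[u^{-1}].
\end{equation}

A \emph{cover} of $\Lambda_R$ is a $\Lambda_R$-algebra $\Lambda'$ such that $\pi_*\Lambda'=(\pi_0\Lambda')[u^{\pm1}]$ and $\pi_0\Lambda'$ is a faithfully flat, finitely generated $R$-algebra. Tensor products of covers are covers.

\begin{Lemma}\label{qaff}
Let $\Lambda'$ be a cover and $Z$ a quasi-affine spectral scheme. Then $Z(\tau_{\ge0}\Lambda')\to\Map(\mathbb{R}\Gamma(Z,\OO),\Lambda')$ is an equivalence, where the target is the space of $E_\infty$-maps.
\end{Lemma}

\begin{proof}
Write $Z$ as the complement of $V(c_1,\dots,c_r)$ in $\Spec C$, with $C$ connective. Then $\mathbb{R}\Gamma(Z,\OO)$ is an idempotent $C$-algebra, and both sides are unions of components of $\Map(C,\Lambda')$ (cf.\ \cite[\S2]{BHL}). The left side is defined by the condition that the $c_i$ generate the unit ideal of $\pi_0\Lambda'$. The right side is defined by $\Lambda'\kos c=0$. The first condition implies the second.

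Conversely, suppose that the $c_i$ lie in a prime $\mathfrak q$ of $\pi_0\Lambda'$, lying over $\mathfrak p\subset R$. The algebra $\Lambda''=(\Lambda'\otimes_R\kappa(\mathfrak p))_{\mathfrak q}$ has homotopy ring $L[u^{\pm1}]$, where $L$ is a noetherian local ring whose maximal ideal contains the $c_i$. By induction on $i$ and Nakayama's lemma, the homotopy groups of $\Lambda''\kos(c_1,\dots,c_i)$ are finitely generated over $L$ and not all zero. So $\Lambda'\kos c\neq0$.
\end{proof}

\begin{Proposition}\label{crit}
The following are equivalent:
\begin{itemize}
\item[(a)] $F$ is geometric;
\item[(b)] there is a $\Lambda_R$-algebra map from $B$ to a cover;
\item[(c)] $\Fib(F)$ is contractible.
\end{itemize}
If $R\to R'$ is faithfully flat and $F_{R'}$ is geometric, then $F$ is geometric.
\end{Proposition}

\begin{proof}
For (a)$\Rightarrow$(b), choose a finite affine open covering $\{Y_j\}$ of $Y$ and take $\prod\OO(Y_j)[u^{-1}]$. The implication (c)$\Rightarrow$(a) is trivial.

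For (b)$\Rightarrow$(c), let $\Lambda'$ be any cover, put $\tau'=\tau_{\ge0}\Lambda'$, and consider the square
\[
\begin{array}{ccc}
U(\tau')&\longrightarrow&\FF_U(\Lambda')\\
\downarrow&&\downarrow\\
\XX(\tau')&\longrightarrow&\FF_\XX(\Lambda').
\end{array}
\]
Given a point of $\XX(\tau')$, put $Z=\Spec\tau'\times_\XX U$. The left fiber is the space of sections of $Z\to\Spec\tau'$. By Section~\ref{stacks}, the right fiber is the space of $\tau'$-algebra maps $\mathbb{R}\Gamma(Z,\OO)\to\Lambda'$. These agree by Lemma~\ref{qaff}, applied to $Z$ and to $\Spec\tau'$. So the square is cartesian. Its top arrow is an equivalence, since $A$ is connective. Hence the bottom arrow has contractible fiber over every point which lifts to $\FF_U(\Lambda')$.

Now suppose that $B$ maps to $\Lambda'$, and let $\Lambda'^\bullet$ be the \v Cech nerve of $\Lambda_R\to\Lambda'$. By the above, each $\Fib(F\otimes\Lambda'^n)$ is contractible. The cosimplicial ring $\tau_{\ge0}\Lambda'^\bullet$ is the \v Cech nerve of the faithfully flat map $R[u]\to\tau'$. Flat descent for $\XX$ and for modules \cite[D.6.3.3]{SAG} gives $\Fib(F)\simeq\Tot\Fib(F\otimes\Lambda'^\bullet)\simeq *$.

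The last assertion follows in the same way, by applying (c) on the \v Cech nerve of $R\to R'$.
\end{proof}

\begin{Proposition}\label{field}
Let $R=K$ be a field, of characteristic $\ne2$ if $d=2$. Then $F$ is geometric.
\end{Proposition}

\begin{proof}
By Proposition~\ref{nilp}, $B\neq0$. If $d=2$, the elements of odd degree in $\pi_*B$ square to zero, so they generate a nil ideal. In either case there is therefore a field $K'\supset K$ and a map of graded $K[u^{\pm1}]$-algebras $\pi_*B\to K'[u^{\pm1}]$. By the K\"unneth formula,
\[
\pi_*(B\otimes_KK')=K'[u^{\pm1}]\otimes_{\pi_*B}\pi_*(B\otimes_{\Lambda_K}B).
\]
Let $b_j$ be the image of $\gamma_j$ in this ring, via (\ref{BB}). Since $\Gamma_j$ is flat over $A$,
\[
\pi_*(B\otimes_KK')[1/b_j]=K'[u^{\pm1}]\otimes_A\Gamma_j .
\]
So $\prod_j(B\otimes_KK')[1/b_j]$ is a cover of $\Lambda_{K'}$. Apply Proposition~\ref{crit}.
\end{proof}

To pass from fields to general rings, we use modules over $B$ in place of algebra maps out of $B$. Call $F$ \emph{split} if there is a $B$-module $P$ which is free of rank one over $\Lambda_R$.

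\begin{Lemma}\label{split}
A split functor is geometric. A geometric functor becomes split over a faithfully flat \'etale $R$-algebra.
\end{Lemma}

\begin{proof}
Let $P$ split $F$. The $B\otimes_{\Lambda_R}B$-module $P\otimes_{\Lambda_R}B\simeq P\otimes_A\Gamma$ is free of rank one over the second factor $B$. So $\gamma_j$ acts on its homotopy as some $b_j\in\pi_0B$. Inverting $\gamma_j$, we get
\[
\pi_*B[1/b_j]\cong\pi_*P\otimes_A\Gamma_j\cong(R\otimes_A\Gamma_j)[u^{\pm1}],
\]
where $A\to R$ is the action on $\pi_0P$. This is an isomorphism of rings: both ends are the quotient of $\pi_*B\otimes_A\Gamma_j$ by the annihilator of the generator. Hence $\prod B[1/b_j]$ is a cover, and $F$ is geometric.

Conversely, let $F$ be geometric. The smooth surjection $Y_0\to\Spec R$ has sections \'etale locally, and they are regular immersions. So on each member of a finite \'etale covering the following holds.
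\begin{itemize}
\item[($*$)] There are an affine open $Y'\subset Y$ and a regular sequence $z$ in $\pi_0\OO(Y')$ whose quotient is $R$.
\end{itemize}
Then $P=\OO(Y')[u^{-1}]\kos z$ splits $F$.
\end{proof}

\begin{Proposition}\label{spread}
Let $R_\infty=\colim R_\alpha$ be a filtered colimit of $R$-algebras. If $F_{R_\infty}$ is geometric, then so is $F_{R_\alpha}$ for some $\alpha$.
\end{Proposition}

\begin{proof}
Subscripts denote base change, and we enlarge $\alpha$ freely. A faithfully flat \'etale $R_\infty$-algebra descends to one over $R_\alpha$. By Proposition~\ref{crit} and Lemma~\ref{split}, we may therefore assume that $F_\infty$ is split by a module $P_\infty$, and it suffices to split $F_\alpha$.

The functor $-\otimes_{B_\infty}P_\infty$ takes $B_\infty\otimes_{\Lambda_\infty}B_\infty$ to a free $B_\infty$-module of rank one. It takes the perfect bimodule $B_\infty$ to $P_\infty$. So $P_\infty$ is perfect over $B_\infty$. By (K3) it comes from a perfect $B_\alpha$-module $P_\alpha$, and its generator comes from a map $\Lambda_\alpha\to P_\alpha$. We show that this map is an equivalence for large $\alpha$. By Proposition~\ref{nilp} it is enough to treat
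\[
e:B_\alpha\longrightarrow T_\alpha:=B_\alpha\otimes_{\Lambda_\alpha}P_\alpha .
\]
By (\ref{BB}), $T_\alpha$ is perfect over $B_\alpha\otimes_A\Gamma$.

Since $T_\infty$ is free of rank one over $B_\infty$, the element $\gamma_j$ acts on $\pi_*T_\infty$ as some $b_j\in\pi_0B_\infty$. Both $b_j$ and $\gamma_j-b_j$ act nilpotently on $\pi_*(T_\infty\kos b)$, hence so does $\gamma_j$. By (K1), $T_\infty\kos b=0$. Thus $B_\infty\kos b=0$, and so $B_\alpha\kos b=0$ by (K3). By (K1) we may now fix $j$ and replace $B_\alpha$, $T_\alpha$ by their localizations at $b_j$. Then $T_\infty\kos\gamma_j=0$, so $T_\alpha\kos\gamma_j=0$. Hence $T_\alpha$ is a perfect $B_\alpha\otimes_A\Gamma_j$-module.

Write $\Gamma_j$ as a quotient of $A[x]=A[x_1,\dots,x_r]$. It is perfect over $A[x]$ because it is smooth over $A$. So $T_\alpha$ is perfect over $B_\alpha\otimes_AA[x]$. As before, $x_i$ acts on $\pi_*T_\infty$ as some $c_i\in\pi_0B_\infty$. Put $y_i=x_i-c_i$. By (K2) the $y_i$ are nilpotent on $T_\infty$, and hence on $T_\alpha$ by (K3). By (K2) again, $T_\alpha$ lies in the thick subcategory generated by $T_\alpha\kos y$, hence in the one generated by $(B_\alpha\otimes_AA[x])\kos y$. The latter module is free of rank one over $B_\alpha$. Thus the cone of $e$ is perfect over $B_\alpha$. It vanishes over $B_\infty$, so it vanishes for large $\alpha$.
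\end{proof}

\begin{Proposition}\label{glue}
Let $R$ be reduced and $f\in R$. If $F_{R[1/f]}$ and all $F_{R/f^n}$ are geometric, then $F$ is geometric.
\end{Proposition}

\begin{proof}
Put $R_n=R/f^n$ and $\widehat R=\lim R_n$. \'Etale $R_1$-algebras lift to \'etale $R$-algebras \cite[Tag 04D1]{St}, which again satisfy the hypotheses. By Proposition~\ref{crit} we may thus assume that $F_{R_1}$ satisfies ($*$), with data $(Y'_1,z)$.

The spaces $\Fib(F_{R_n})$ are contractible. So we have compatible points of $\XX(R_n[u])$, and compatible spectral schemes $Y_n$ with a common underlying space. The open subscheme $Y'_n\subset Y_n$ corresponding to $Y'_1$ is affine. The algebras $C_n=\OO(Y'_n)[u^{-1}]$ form a tower of $B\otimes_R\widehat R$-algebras whose transition maps are surjective on homotopy. Lift $z$ to $\pi_0\lim C_n$. The unit $\Lambda_{R_n}\to C_n\kos z$ becomes an equivalence after applying the conservative functor $-\otimes_{R_n}R_1$, so it is an equivalence. Therefore $(\lim C_n)\kos z\simeq\Lambda_{\widehat R}$. Thus $F_{\widehat R}$ is split, and hence geometric.

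As $R$ is reduced, its $f$-power torsion is killed by $f$. So $\widehat R$ is also the derived completion, and $R_1\otimes^{\mathbf L}_R\widehat R\simeq R_1$. By formal gluing \cite[Theorem 1.4]{Bha},
\[
\Mod_R\simeq\Mod_{\widehat R}\times_{\Mod_{\widehat R[1/f]}}\Mod_{R[1/f]},
\]
and the same follows for modules over $R[u]$ and over $\Lambda_R$.

This equivalence restricts to connective modules. Indeed, suppose that $M[1/f]$ and $M\otimes_R\widehat R$ are connective. The negative homotopy groups of $M$ are then $f$-power torsion, and $M\kos f$ is connective. Hence $\pi_iM=0$ for $i\le-2$, and $\pi_{-1}M=\pi_{-1}M\otimes_R\widehat R=\pi_{-1}(M\otimes_R\widehat R)=0$.

By Theorem~\ref{ste}, both the source and the target of $\Phi$ now send our square of rings to a pullback square. So $\Fib(F)$ is a pullback of contractible spaces.
\end{proof}

\section{Derived Tannaka duality}\label{sec5}

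From now on $F$ is a tensor functor $\DD(\XX)\to\Mod_R$, so that $B$ is an $R$-algebra. We call $F$ \emph{$d$-geometric} if it lies in the essential image of $\FFF_d$. For $d=1$ this includes the condition that $2=0$ in $R$.

\begin{Proposition}\label{ff}
The map $\FFF_d$ is fully faithful. A functor $F$ is $d$-geometric if and only if $F\otimes_R\Lambda_R$ is geometric.
\end{Proposition}

\begin{proof}
We may assume that $S$ is affine. The fiber of $\FFF_d$ over $F$ is $\Tot\Fib(F\otimes_R\Lambda^\bullet)$, with $\Lambda^\bullet$ as in Section~\ref{T}. If the zeroth term is empty, so is the fiber. Otherwise all terms are nonempty, hence contractible by Proposition~\ref{crit}.
\end{proof}

Thus flat descent and Propositions~\ref{field}, \ref{spread} and \ref{glue} apply to $d$-geometric functors. We say that $F$ is \emph{even} if it is $2$-geometric. We say that $F$ is \emph{odd} if it is $1$-geometric and its cocharacter is nontrivial on $\mu_2$ at every point of $\Spec R$. Both properties are stable under base change and descend along faithfully flat maps. For a $1$-geometric functor, the locus where $\lambda$ kills $\mu_2$ is a closed subscheme of $\Spec R$, because $\Aut(x)$ is separated and $\mu_2$ is finite free.

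Over $\Ft$, squaring the variable defines $\sigma:\TT_1\to\TT_2$, and $\FFF_1(g\circ\sigma)\simeq\FFF_2(g)$. So an even functor over a $\Ft$-algebra is $1$-geometric, with a cocharacter which kills $\mu_2$.

\begin{Lemma}\label{parity}
Over a field $K$, every $F$ is either even or odd, and not both.
\end{Lemma}

\begin{proof}
By Proposition~\ref{field} and the preceding remark, it remains to show that $F=\FFF_1(g)$ is even if its cocharacter kills $\mu_2$. The functor $\sigma^*$ doubles weights and extends scalars from $K[u^2]$ to $K[u]$. Its right adjoint takes the part of even weight. Hence $\sigma^*$ is fully faithful and reflects connectivity. Its image consists of those $N$ for which $u:N_{w-1}[1]\to N_w$ is an equivalence for all odd $w$, that is, for which $N\kos u$ has only even weights. This holds for $N=g^*M$, since $N\kos u$ is the pullback of $M$ to $B\Gm$. So $g^*$ factors through $\sigma^*$, and $g$ factors through $\sigma$ by Theorem~\ref{ste}.
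\end{proof}

Suppose that $F=\FFF_d(g)$. Then $\Gm$ acts on $Y=\Spec R[u]\times_\XX U$. The group $\Aut(x)$ acts freely on $Y_0=\Spec R\times_\XX U$, and $\Gm$ acts on $Y_0$ through $\lambda$. Since $Y$ is an invariant open subscheme of $\Spec\tau_{\ge0}\mathbb{R}\Gamma(Y,\OO)$, it is covered by finitely many affine opens $Y_j$, each the non-vanishing locus of a function $\phi_j$ of some weight $w_j$. Put $s_j=\phi_ju^{-w_j}\in\pi_*B$. By (\ref{concrete}) and (\ref{BY}), $B\kos s=0$ and
\[
E_j:=\pi_*B[1/s_j]=\pi_0\OO(Y_j),\quad\text{with weight $w$ in degree $-dw$}.
\]
We call the $E_j$ \emph{charts}. If $F$ is odd, then $\mu_2$ has no fixed point on $Y_0$. In that case the elements of odd degree generate the unit ideal of $E_j$.

Let $J\subset R$ be an ideal with $J^2=0$. Put $R_1=R/J$ and $B_1=B\otimes_RR_1$. We denote by
\[
\delta:\pi_*B_1\longrightarrow\pi_{*-1}(B_1\otimes_{R_1}J)
\]
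the boundary map of the sequence $B\otimes_RJ\to B\to B_1$.

\begin{Lemma}\label{sqzero}
\textup{(i)} If $F_{R_1}$ is even, then $F$ is even.

\textup{(ii)} Suppose that $F_{R_1}$ is odd. There is a finitely generated ideal $I\subset J$ such that, for every chart $E_j$ of $F_{R_1}$, the values of $\delta$ generate the submodule $E_j\otimes I$ of $E_j\otimes_{R_1}J$. For an $R$-algebra $R'$, the functor $F_{R'}$ is odd if and only if $IR'=0$.
\end{Lemma}

\begin{proof}
By \cite[7.4.1.26]{HA}, $R$ is the fiber product of two $R$-algebra sections $\epsilon,\epsilon_0:R_1\to R_1\oplus J[1]$ of the projection, $\epsilon_0$ being the trivial one. Tensoring with $B$, we get
\[
B=B_1\times_{B_{01}}B_1,\qquad B_{01}=B_1\oplus(B_1\otimes_{R_1}J)[1].
\]
On homotopy, $\epsilon=(\mathrm{id},\pm\delta)$, so $\delta$ is a graded derivation. It extends to derivations $\delta_j:E_j\to E_j\otimes J$ of degree $-1$. The elements $\epsilon(s_j)$ and $\epsilon_0(s_j)$ differ by a nilpotent, so we can form the $B$-algebra
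\[
C_j=B_1[1/s_j]\times_{B_{01}[1/s_j]}B_1[1/s_j].
\]
It lies in a fiber sequence $B_1[1/s_j]\otimes_{R_1}J\to C_j\to B_1[1/s_j]$ with boundary map $\delta_j$.

Suppose that all $\delta_j$ vanish. Then
\[
0\to E_j\otimes J\to\pi_*C_j\to E_j\to0
\]
is an exact sequence of $\pi_*C_j$-modules, in which $1\otimes a$ maps to $a$ for $a\in J$. So $\pi_*C_j$ reduces to $E_j$ modulo $J$, is flat over $R$ by the local criterion of flatness, and is a finitely generated algebra. In case (i) the $E_j$ lie in even degrees, so the $\delta_j$ do vanish. Then $\prod C_j\otimes_R\Lambda_R$ is a cover, and Proposition~\ref{crit} proves (i).

In case (ii), suppose again that all $\delta_j$ vanish. The elements $y$ of odd degree generate the unit ideal of $\pi_*C_j$ and satisfy $2y^2=0$. Hence $2=0$ in $\prod\pi_*C_j$, and so in $R$ by faithful flatness. Now $\prod C_j\otimes_R\Lambda_R$ is a cover for $d=1$, and $F$ is odd.

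We next construct $I$. The boundary map for $B\otimes_RB$, localized at $s_i\otimes s_j$, is a derivation
\[
\delta_{ij}:E_i\otimes_{R_1}E_j\longrightarrow E_i\otimes_{R_1}E_j\otimes_{R_1}J .
\]
It extends $\delta_i$ and $\delta_j$. It kills the functions pulled back from $W$ along $Y_0\times_{R_1}Y_0\to W$, because these lift to $\pi_0(B\otimes_RB)$ by (\ref{BB}). Now $Y_0\times_{R_1}Y_0=Y_0\times_UW$, and $W$ is quasi-affine. So the differentials of these functions and of the elements of $E_i$ generate the module of differentials of $E_i\otimes E_j$. Hence the values of $\delta_{ij}$ generate the same submodule as the values of $\delta_i$. By symmetry they also generate the same submodule as the values of $\delta_j$.

By faithfully flat descent, the submodules of $E_j\otimes J$ generated by the values of $\delta_j$ come from a submodule $I\subset J$. It is finitely generated because the $E_j$ are finitely generated algebras. The argument applies to any two charts, so $I$ does not depend on their choice.

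We have seen that $F$ is odd if $I=0$. Conversely, if $F$ is odd, choose charts of $F_{R_1}$ by reducing charts of $F$. Every element of $E_j$ then lifts to a localization of $B$, so $\delta_j=0$ and $I=0$. Finally, naturality of the boundary map shows that the ideal attached to $(R',JR')$ is $IR'$.
\end{proof}

\begin{Corollary}\label{ideal}
Let $J\subset R$ be a finitely generated nilpotent ideal such that $F_{R/J}$ is odd. There is a finitely generated ideal $I\subset J$ such that $F_{R'}$ is odd if and only if $IR'=0$.
\end{Corollary}

\begin{proof}
We construct finitely generated ideals $I_k$, with $J^k\subset I_k\subset J$, which have this property for $R/J^k$-algebras $R'$. Take $I_1=J$. Given $I_k$, apply Lemma~\ref{sqzero} to the square-zero ideal $I_k/JI_k$ of $R/JI_k$, and let $I_{k+1}/JI_k$ be the resulting ideal. If $J^{k+1}R'=0$ and $F_{R'}$ is odd, then $I_kR'\subset J^kR'$. So $JI_kR'=0$, and therefore $I_{k+1}R'=0$. The converse is clear.
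\end{proof}

\begin{Proposition}\label{even}
If $F$ is even over every residue field of $R$, then $F$ is even.
\end{Proposition}

\begin{proof}
Suppose not. By Proposition~\ref{spread} and Zorn's lemma, we may pass to a quotient and assume that $F$ is not even, but is even over every proper quotient of $R$. Then $R\ne0$, and $R$ is reduced by Lemma~\ref{sqzero}(i). The localization of $R$ at a minimal prime is a field. By Proposition~\ref{spread}, $F_{R[1/f]}$ is even for some $f\neq0$. All $R/f^n$ are proper quotients. So $F$ is even by Proposition~\ref{glue}, a contradiction.
\end{proof}

This already proves (\ref{formula}) when $2$ is invertible on $S$. The rest of the argument concerns the prime $2$.

\begin{Lemma}\label{val}
If $R=V$ is a valuation ring of rank one, then $F$ is even or odd.
\end{Lemma}

\begin{proof}
Suppose first that $F$ is even at the closed point. By Proposition~\ref{even}, $F_{V/f^n}$ is even for all $n$, where $f$ is any nonzero nonunit. If $F$ were odd at the generic point, then $V$ would have characteristic $2$, and $F$ would be $1$-geometric by Proposition~\ref{glue}. Its cocharacter would kill $\mu_2$ modulo every $f^n$, hence over $V$. This is a contradiction. So $F$ is even by Proposition~\ref{even}.

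Suppose now that $F$ is odd at the closed point. By Proposition~\ref{spread}, $F_{V/f}$ is odd for some nonzero nonunit $f$ dividing $2$. Assume that all $F_{V/f^n}$ are odd. Then $2\in\bigcap f^nV=0$, and $F$ is $1$-geometric by Propositions~\ref{field} and \ref{glue}. It is odd, since the locus where $\lambda$ kills $\mu_2$ is closed and misses the closed point.

We show that the remaining case, in which some $F_{V/f^n}$ is not odd, cannot occur. In that case Corollary~\ref{ideal} gives a nonzero nonunit $c$ such that, for $c'\ne0$, the functor $F_{V/c'}$ is odd exactly when $c'$ divides $c$. Apply Lemma~\ref{sqzero} to $V/c^2$ and $J=(c)/(c^2)\cong V/c$. We get $I=J$. So the values of $\delta$ generate the unit ideal in each chart $E_j$ of $F_{V/c}$.

Write $B_k=B\otimes_VV/c^k$. The map $\delta$ is the reduction of the boundary map $\pi_*B_1\to\pi_{*-1}B$, whose values are killed by $c$. Hence there are homogeneous elements $y_1,\dots,y_r\in\pi_*B$, with $cy_i=0$, which generate the unit ideal in every $E_j$. Then $B_1\kos y$ vanishes after inverting any $s_j$, so it vanishes by (K1). It follows that $B_k\kos y=0$ for all $k$.

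By (K1), $B_k$ is the limit of a \v Cech diagram of length $r$ consisting of rings in which $c=0$. So $c^r=0$ in $\pi_0B_k$. By Proposition~\ref{nilp}(ii), $c^{rn}=0$ in $V/c^k$, with $n$ independent of $k$. This is absurd for $k>rn$.
\end{proof}

\begin{Proposition}\label{clopen}
The set of points of $\Spec R$ at which $F$ is odd is open and closed.
\end{Proposition}

\begin{proof}
A residue field of $R$ is a filtered colimit of rings $(R/\mathfrak a)[1/f]$ with $\mathfrak a$ finitely generated. By Proposition~\ref{spread}, the even points and the odd points both form open sets in the constructible topology. These sets are complementary, so both are constructible. It remains to see that parity is preserved under specialization.

For this we may assume that $R$ is a valuation ring. Constructible sets are then Boolean combinations of the totally ordered sets $V(a)$. If the parity were not constant, there would be a nonzero nonunit $a$ such that the parities differ at the smallest prime $\mathfrak q$ containing $a$ and at the largest prime $\mathfrak p$ not containing $a$. But $R_{\mathfrak q}/\mathfrak pR_{\mathfrak q}$ has rank one, which contradicts Lemma~\ref{val}.
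\end{proof}

\begin{Proposition}\label{odd}
Suppose that $F$ is odd over every residue field of $R$. There is a finitely generated nilpotent ideal $I\subset R$ such that $F_{R'}$ is odd if and only if $IR'=0$. In particular, $F$ is odd if $R$ is reduced.
\end{Proposition}

\begin{proof}
\textbf{Case 1.} Let $R$ be a perfect $\Ft$-algebra. We claim that $F$ is odd. If not, by Proposition~\ref{spread} and Zorn's lemma we may assume that $F$ is odd modulo every nonzero radical ideal. As in Proposition~\ref{even}, $F_{R[1/f]}$ is odd for some $f\ne0$. Since $F$ is odd over $R/(f^{1/2^\infty})$, we may replace $f$ by a root and assume that $F_{R/f}$ is odd. Let $I_n/(f^n)$ be the ideal of $R/f^n$ given by Corollary~\ref{ideal}. Then $I_n\subset(f)$ and $I_n=I_{n+2}+(f^n)$. We will show that $I_{n+2}\subset(f^n)$. It follows that every $F_{R/f^n}$ is odd, and Proposition~\ref{glue} proves the claim.

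Let $a\in I_{n+2}$, and let $R\to V$ be a map to a valuation ring in which $f\ne0$. If $V$ has rank one, then $F_V$ is odd by Lemma~\ref{val}, so $a\in f^{n+2}V$. For arbitrary $V$ we deduce that $a\in f^{n+1}V$. Indeed, if $f$ is not a unit, apply the rank one case to the localization of $V/\bigcap f^kV$ at the radical of $(f)$.

Thus $z=a/f^{n+1}$ is integral over the image $\bar R$ of $R$ in $R[1/f]$. So there is $N$ with $f^Nz^k\in\bar R$ for all $k$. Take $k$ to be a power of $2$ larger than $N$, and extract $k$-th roots in the perfect ring $\bar R$. This gives $fz\in\bar R$. Hence $a-f^nb$ is $f$-power torsion for some $b\in R$. This element lies in $(f)$, and $R$ is reduced, so it is zero. Thus $a\in(f^n)$.

\textbf{Case 2.} In general, $2$ is nilpotent in $R$. Let $\widetilde R$ be the tensor product over $R$ of the algebras $R[t^{1/2^\infty}]/(t-a)$, for $a\in R$. It is faithfully flat over $R$, and $\widetilde R_{\mathrm{red}}$ is perfect. By Case 1 and Proposition~\ref{spread}, $F$ is odd over $\widetilde R/J$ for some finitely generated nilpotent ideal $J$. Corollary~\ref{ideal} gives the required ideal over $\widetilde R$. Its two extensions to $\widetilde R\otimes_R\widetilde R$ define the same subfunctor, so they are equal. It therefore descends to a finitely generated nilpotent ideal $I\subset R$. This ideal has the stated property, because oddness descends along faithfully flat maps.
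\end{proof}

We can now prove the main theorem.

\begin{Theorem}\label{main}
Let $\XX$ be a quasi-compact algebraic stack with quasi-affine diagonal, and let $S$ be a scheme.
\begin{enumerate}
\item The map
\[
\FFF_2:\Map(S\times\TT_2,\XX)\longrightarrow\Map^\otimes(\DD(\XX),\DD(S))
\]
is fully faithful. It is an equivalence if every nonempty open and closed subscheme of $S$ has a point of characteristic $\ne2$.
\item If $S$ is a scheme over $\Ft$, the map
\[
\FFF_1:\Map(S\times\TT_1,\XX)\longrightarrow\Map^\otimes(\DD(\XX),\DD(S))
\]
is fully faithful. It is an equivalence if $S$ is reduced.
\item For arbitrary $S$, a tensor functor $F:\DD(\XX)\to\DD(S)$ determines a decomposition $S=S^{\mathrm{ev}}\sqcup S^{\mathrm{odd}}$ into open and closed subschemes. Over $S^{\mathrm{ev}}$ it lies in the image of $\FFF_2$. There is a largest closed subscheme of $S^{\mathrm{odd}}$ on which $2=0$ and $F$ lies in the image of $\FFF_1$. Its ideal is locally nilpotent and of finite type.
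\end{enumerate}
\end{Theorem}

\begin{proof}
Full faithfulness is Proposition~\ref{ff}. Since both sides are Zariski sheaves in $S$, membership in the essential image is then a local condition. Let $S^{\mathrm{ev}}$ and $S^{\mathrm{odd}}$ be the sets of points at which $F$ is even and odd respectively (Lemma~\ref{parity}). Part (3) follows from Propositions~\ref{clopen}, \ref{even} and \ref{odd}.

All points of $S^{\mathrm{odd}}$ have characteristic $2$, so $S^{\mathrm{odd}}$ is empty under the hypothesis of (1). If $S$ is reduced over $\Ft$, then $F$ is in the image of $\FFF_1$ over $S^{\mathrm{odd}}$ by (3). The same holds over $S^{\mathrm{ev}}$, because $\FFF_2(g)\simeq\FFF_1(g\circ\sigma)$.
\end{proof}

\begin{Corollary}\label{nogm}
The map \textup{(\ref{classical})} is an equivalence for all schemes $S$ if and only if no stabilizer of a geometric point of $\XX$ contains $\Gm$.
\end{Corollary}

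\begin{proof}
A nontrivial cocharacter of a stabilizer gives a map $g:\TT_{2,K}\to B\mathbb{G}_{m,K}\to\XX$. Pullback functors correspond under $\FFF_2$ to maps with trivial cocharacter. By full faithfulness, $\FFF_2(g)$ is not a pullback.

Conversely, suppose that no stabilizer contains $\Gm$, and let $S=\Spec R$. There are no odd points, so every $F$ has the form $\FFF_2(g)$, and its cocharacter $\lambda$ is trivial on each fiber. Let $\mathfrak a$ be the ideal of a chart $E_j$ generated by the elements of nonzero weight. It is finitely generated, and $\mathfrak a_{\mathfrak p}=\mathfrak p\mathfrak a_{\mathfrak p}$ for every prime $\mathfrak p$ of $R$. By Nakayama's lemma, $\mathfrak a=0$. So $\Gm$ acts trivially on $Y_0$, and $\lambda$ is trivial.

For connective $M$ and $N=g^*M$, the complex $N\kos u$ therefore has weight zero. By (\ref{concrete}), $F(M)=N_0$ is connective. Now apply Theorem~\ref{ste}.
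\end{proof}

\begin{Remark}
For $\XX=\Spec k$, both sides of (\ref{formula}) are the set $\Hom(S,\Spec k)$. So for $\XX$ and $S$ over a ring $k$, taking fibers over the structure map gives the $k$-linear forms of Theorem~\ref{main} and Corollary~\ref{nogm}. For Deligne--Mumford stacks this contains \cite[Theorem 5.10]{FI}.
\end{Remark}

\begin{Remark}
Let $K$ be a field of characteristic zero, and let $\XX=[\mathbb{A}^1/\Gm]$. A map $\TT_{2,K}\to\XX$ is a line bundle with a section. The line bundles are indexed by $n\in\ZZ$. The $n$-th one has global sections $K[2n]$ for $n\ge0$, and $0$ for $n<0$. So for each $n>0$, the space of tensor functors $\DD(\XX)\to\Mod_K$ has a component with $\pi_1=K^\times$ and $\pi_{2n}=K$.
\end{Remark}

\begin{Remark}\label{sharp}
The hypotheses on $S$ in Theorem~\ref{main} cannot be omitted. For (1), the projection $\TT_{1,\Ft}\to B\Gm$ gives an odd functor, which is not in the image of $\FFF_2$.

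For (2), let $\XX=B(\alpha_2\rtimes\Gm)$ over $\Ft$. Its quasi-coherent sheaves are the graded vector spaces with a differential $\partial$ of weight $-1$, with their usual tensor product. Products are exact in this abelian category. Its derived category is therefore left complete, and equals $\DD(\XX)$ (cf.\ \cite[Appendix C]{HNR}).

Let $R=(\Ft)[\varepsilon]/(\varepsilon^2)$. Send a complex $(C,d_C)$ of such sheaves to the direct sum totalization of $C\otimes R$, with differential $d_C+\varepsilon\partial$. This functor is symmetric monoidal and preserves sums and cones. It preserves quasi-isomorphisms, as one sees by filtering by $\varepsilon$. So it induces a tensor functor $F:\DD(\XX)\to\Mod_R$.

The functor $F$ takes the rank two bundle $(\Ft\xrightarrow{\,1\,}\Ft)$ to the complex $(R\xrightarrow{\,\varepsilon\,}R)$, whose homotopy groups are not flat. On the other hand, for a vector bundle $E$ the $\Lambda_R$-module $\FFF_d(g)(E)\otimes_R\Lambda_R$ is projective, so $\FFF_d(g)(E)$ has flat homotopy groups. Hence $F$ lies in the image of neither $\FFF_1$ nor $\FFF_2$.
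\end{Remark}

\end{document}
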